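\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\newcommand{\cu}{\overline{c}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\RM}{\mathsf{RM}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Mechanism Design for Online Resource Allocation:\\ Beyond Infinitesimal Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the online sale of a limited resource with a convex supply cost to strategic agents whose values per unit lie in a known interval. Tan, Sun, Leon-Garcia, Wu and Tsang found the optimal competitive ratio $\alpha_*$ for social welfare, assuming that every request is infinitesimal. We remove this assumption. Let $\alpha_\delta$ be the optimal randomized ratio for indivisible requests of arbitrary sizes up to a fraction $\delta$ of the capacity. For every setup covered by their main theorem, we prove that $\alpha_\delta=\alpha_*+\kappa\delta+o(\delta)$ with an explicit $\kappa$. The error is $O(\delta^2)$ if the marginal cost is Lipschitz. For general convex costs and every $\delta\in(0,1]$, we determine when $\alpha_\delta$ is finite and find its value up to an absolute constant factor. For requests of equal size, we give posted prices that are exactly optimal for every inventory size, closing the gap left by Jazi, Sun, Boutaba and Tan. All our mechanisms are incentive compatible for every outcome of their randomness, and all our lower bounds hold for arbitrary randomized algorithms.
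\end{abstract}

\section{Introduction}

A supplier owns one unit of a resource and pays a convex cost for the amount it hands out. Agents arrive one by one. Each needs a certain amount, has a private value for receiving all of it, and may lie about both numbers. The supplier must decide on the spot whether to serve the agent and what to charge. It wants the social welfare, that is, the value served less the supply cost, to be close to the best possible in hindsight.

The model describes, for example, a server whose power consumption grows with its load, or a link that becomes congested. Tan et al.~\cite{Tan20} solved it in the limit where each request is negligible. In these applications, however, a single virtual machine or connection can take a noticeable share of the capacity, and different requests take different shares.

Large requests create a difficulty that the limit hides. A deterministic mechanism cannot accept a small part of a request, so it cannot raise its price gradually. A randomized mechanism can accept with a small probability. But its load is then random, which increases the expected cost and puts the capacity limit at risk. This paper shows how to control the random load, and how much of the remaining loss is unavoidable.

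\subsection{Related Results}

For infinitesimal requests with values per unit in $[\pl,\pu]$ and no supply cost, the optimal ratio is $1+\ln(\pu/\pl)$~\cite{ZCL}. Production costs were introduced into online auctions by Blum et al.~\cite{Blum}, and Huang and Kim~\cite{HK} found optimal prices for power costs. The main theorem of Tan et al.~\cite[Theorem~3]{Tan20} gives the optimal ratio $\alpha_*$ for every strictly convex differentiable cost with a capacity limit. Recently, Sang, Sun and Tan~\cite{Sang} described whole families of optimal designs for unbounded values. Their model is fractional as well.

Indivisible requests with convex costs have been studied when all requests have the same size $1/k$. Tan et al.~\cite{Tan23} found the best deterministic algorithm, and Sun et al.~\cite{Sun24} found the best random static price. Jazi et al.~\cite{Jazi} proved a lower bound $a_k$ for randomized algorithms, and gave a mechanism with ratio $a_k\exp(a_k/k)$ that attains $a_k$ when $k=2$. Nekouyan et al.~\cite{Nek} showed that prices driven by one common random seed are optimal when there is no cost. Their summary of the literature lists dynamic pricing with convex costs as optimal only for $k\to\infty$.

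Less is known about unequal sizes. With no cost and $\pl=\pu$, the optimal randomized ratio is $2$~\cite{BKKR,HKM}. Barman et al.~\cite{Barman} treat convex costs under random arrival order. We know of no earlier tight bound for unequal sizes, convex costs and adversarial order.

\subsection{Our Contributions and Techniques}

We keep the model of~\cite{Tan20} and allow arbitrary sizes in $(0,\delta]$. Our first result (Theorem~\ref{thm:main}) is the expansion $\alpha_\delta=\alpha_*+\kappa\delta+o(\delta)$, whose leading term is the ratio of~\cite{Tan20}. The coefficient $\kappa$ vanishes exactly when $\pu$ is at most the largest marginal cost. Our second result (Theorem~\ref{thm:all}) is not asymptotic and needs neither strict convexity nor differentiability. It gives $\alpha_*\le\alpha_\delta\le\alpha_*/(1-2\delta/\rho)$ for $\delta<\rho/2$, where $\rho$ is the efficient supply at price $\pl$. It also determines $\alpha_\delta$ up to an absolute constant for every $\delta$. Our third result (Theorem~\ref{thm:equal}) removes the factor $\exp(a_k/k)$ from the bound of~\cite{Jazi} for every $k$.

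The main mechanism follows all outcomes of its own randomness at once, and offers lower prices in the outcomes that have sold less. This keeps all possible loads within $\delta$ of one another. Rounding by maintaining a distribution over configurations is standard in online algorithms (see, e.g.,~\cite{BBN}), and the balancing argument is that of list scheduling~\cite{Graham}. For equal sizes, the mechanism reduces to the common-seed prices of~\cite{Nek}, applied to our pricing function. The lower bounds use the usual instances with increasing values~\cite{ZCL,HK,Tan20}, stopped according to an explicit worst-case distribution. To obtain $\kappa$, we slightly enlarge the first requests, so that an algorithm must either skip them or leave almost $\delta$ of its capacity unused.

\section{Problem Setup}

\subsection{The Model}

Agent $n\in\{1,\dots,N\}$ has a size $r_n>0$ and a value $v_n$, which she obtains if she receives at least $r_n$. Her \emph{density} is $d_n=v_n/r_n$. A set $I$ of agents is feasible if $\sum_{n\in I}r_n\le1$, and its welfare is
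\[
\sum_{n\in I}v_n-f\Big(\sum_{n\in I}r_n\Big).
\]
We write $\OPT$ for the largest welfare of a feasible set and $\ALG$ for the welfare obtained online. Decisions are irrevocable, and $N$ is unknown.

\subsection{Assumptions}

\begin{assumption}\label{ass}
Every request satisfies $\pl\le d_n\le\pu$ and $r_n\le\delta$, where $\pl$, $\pu$ and $\delta\in(0,1]$ are known.
\end{assumption}

The choice $\delta=1$ places no restriction on sizes.

\begin{definition}[Setup]
A \emph{setup} is a triple $\cS=(f,\pl,\pu)$, where $f:[0,1]\to\mathbb{R}$ is convex, non-decreasing and Lipschitz, $f(0)=0$, and $f'(0+)<\pl\le\pu$. It is \emph{smooth} if $f$ is also strictly convex and differentiable.
\end{definition}

Smooth setups are the ``convex setups'' of~\cite{Tan20}.

\subsection{Definitions}

(\textbf{Incentive Compatibility}) A mechanism is \emph{incentive compatible} (IC) if, for every outcome of its randomness, reporting the true size and value is a dominant strategy and gives non-negative utility. Agents do not control the arrival order. Each of our mechanisms quotes agent $n$ a price $\Pi_n(r)\in[0,\infty]$ for every size $r$, and serves her if and only if $v_n\ge\Pi_n(r_n)$. The function $\Pi_n$ is non-decreasing and depends only on the randomness and on earlier reports. Such a mechanism is IC: a smaller amount is worthless, a larger one is no cheaper, and the reported value does not affect the price.

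(\textbf{Competitive Ratio}) A randomized algorithm is \emph{$\alpha$-competitive} if, on every instance fixed in advance, its allocation is feasible with probability one and $\E[\ALG]\ge\OPT/\alpha$. We let $\alpha_\delta=\alpha_\delta(\cS)$ be the infimum of such $\alpha$ under Assumption~\ref{ass}. The infimum ranges over all online algorithms, including those that see the true types and ignore incentives.

\section{Online Mechanism Design}

\subsection{Preliminaries}

Let $c$ be the right derivative of $f$ on $[0,1)$, and let $c(1)=\cu$ be its limit at $1$. Define
\[
F_p(y)=py-f(y),\qquad F=F_{\pl},\qquad h(p)=\max_{0\le y\le1}F_p(y).
\]
Let $z(p)$ be the largest maximizer of $F_p$, and put $\rho=z(\pl)>0$. Then $c(y)\le p$ for $y<z(p)$, and $c(y)>p$ for $y>z(p)$. The function $h$ is convex with right derivative $z$, and $h(\pl)>0$.

(\textbf{Pricing Functions}) We use an integral form of the differential equation of~\cite{Tan20}, which makes sense without smoothness. Let $\pi$ be the inverse of $h$ on $[h(\pl),h(\pu)]$, extended by $\pl$ to the left and by $\pu$ to the right. It is non-decreasing and $(1/\rho)$-Lipschitz. So for each $\alpha\ge1$ there is a unique continuous solution on $[0,1]$ of
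\begin{equation}\label{eq:G}
G_\alpha(y)=\int_0^y\phi_\alpha(t)\,dt-f(y),\qquad \phi_\alpha(y)=\pi\big(\alpha G_\alpha(y)\big).
\end{equation}
By Gr\"onwall's inequality, $G_\alpha$ and $\phi_\alpha$ are locally Lipschitz in $\alpha$, uniformly in $y$. By the comparison principle for scalar differential equations, $G_\alpha$ is non-decreasing in $\alpha$. Since $G_\alpha(\rho)\ge F(\rho)>0$, we may define
\[
\alpha_*=\alpha_*(\cS)=\min\Big\{\alpha\ge1:\ \max_y\alpha G_\alpha(y)\ge h(\pu)\Big\}.
\]
For $\alpha\ge\alpha_*$, let $\omega_\alpha$ and $b_\alpha$ be the first points at which $\alpha G_\alpha$ equals $h(\pl)$ and $h(\pu)$, respectively. We write $G_*,\phi_*,\omega_*,b_*$ when $\alpha=\alpha_*$.

\begin{lemma}\label{lem:curve}
Let $\alpha\ge\alpha_*$. Then $\phi_\alpha>c$ on $[0,b_\alpha)$, and $0<\omega_\alpha\le\rho$. The function $\phi_\alpha$ equals $\pl$ on $[0,\omega_\alpha]$. On $[\omega_\alpha,b_\alpha]$ it increases strictly from $\pl$ to $\pu$ and satisfies
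\begin{equation}\label{eq:tight}
\alpha G_\alpha(y)=h(\phi_\alpha(y)).
\end{equation}
Moreover, $b_*=1$ or $c(b_*)\ge\pu$.
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. For a smooth setup, differentiating \eqref{eq:tight} gives $\phi_*'=\alpha_*(\phi_*-f')/h'(\phi_*)$, with $F(\omega_*)=h(\pl)/\alpha_*$, $\phi_*(\omega_*)=\pl$ and $\phi_*(z(\pu))=\pu$. These are the conditions that define the optimal ratio in~\cite{Tan20}. Our proofs do not rely on the results of that paper.

\subsection{Ranked Price Mechanism}

A \emph{pricing function} is a continuous non-decreasing function $\phi$ on an interval $[0,b]\subseteq[0,1]$ with $\phi(0)=\pl$ and $\phi(b)=\pu$. We set $\phi=+\infty$ beyond $b$. When $\phi_\alpha$ is used as a pricing function, we take $b=b_\alpha$.

(\textbf{The Mechanism $\RM_\phi$}) Draw a seed $\sigma$ uniformly from $(0,1)$. Let $Y_n(\sigma)$ be the load after agent $n$ under seed $\sigma$, with $Y_0=0$, and let $y_n=\E[Y_n]$. When agent $n$ arrives:
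\begin{enumerate}
\item Order all seeds by increasing $Y_{n-1}$, breaking ties in favor of the smaller seed. Let the \emph{rank} $u_n(\sigma)$ be the measure of the set of seeds that precede $\sigma$.
\item Quote the prices $\Pi_n(r)=r\,\phi\big(y_{n-1}+u_n(\sigma)\,r\big)$.
\item From the agent's report, compute $Y_n$ for all seeds.
\end{enumerate}
The seeds that serve an agent form an initial segment of the order. By induction, $Y_n$ is a step function with at most $n+1$ pieces, so it is easy to maintain, and each rank $u_n$ is uniform on $[0,1]$. The mechanism is IC because $\Pi_n$ is non-decreasing. Unlike a pure posted price, it uses the reports of earlier agents.

\begin{lemma}\label{lem:round}
Run $\RM_\phi$. Write $Y=Y_N$ and $y=y_N$, and let $U\ge0$ be the total expected utility of the agents.
\begin{enumerate}
\item[(a)] We have $y\le b$, and $|Y-y|\le\delta$ for every seed.
\item[(b)] The expected value served is $U+\int_0^y\phi$, and $\OPT\le U+h(\phi(y))$.
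\item[(c)] If $\phi=\pl$ on $[0,\omega]$ and $y<\omega$, then every seed serves every agent.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that the loads of any two seeds differ by at most $\delta$. Their difference changes only if exactly one of them serves agent $n$. That seed had the weakly smaller load, so a gap $g\in[0,\delta]$ becomes $|g-r_n|\le\delta$. This proves the claim, and hence $|Y-y|\le\delta$.

The point $t=y_{n-1}+u_nr_n$ is uniform on $[y_{n-1},y_{n-1}+r_n]$, and agent $n$ is served if and only if $\phi(t)\le d_n$. These $t$ form an initial segment of the interval, of length $y_n-y_{n-1}$. Thus $y_n\le b$, and her expected payment is $\int_{y_{n-1}}^{y_n}\phi$. Summing gives the first part of (b).

Suppose that $y_n<y_{n-1}+r_n$. Then
\begin{equation}\label{eq:stop}
\phi(t)>d_n\quad\text{for all }t>y_n.
\end{equation}
It follows that $\phi(y_n)\ge d_n$, by continuity if $y_n<b$ and by $\phi(b)=\pu$ otherwise. So an agent with $d_n>\phi(y)$ has $y_n=y_{n-1}+r_n$, and her expected utility is at least $r_n(d_n-\phi(y))$. Therefore a feasible set of total size $x$ has welfare at most $U+\phi(y)x-f(x)\le U+h(\phi(y))$.

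In (c), statement \eqref{eq:stop} fails for every $n$. Hence $y_{n-1}+r_n=y_n<\omega$, and every seed quotes $\pl r_n$.
\end{proof}

\section{Main Results and Techniques}

\subsection{Sufficient Conditions}

The next condition is the one in~\cite{Tan20}, with the cost of the load replaced by its expectation.

\begin{theorem}\label{thm:suff}
Let $\alpha\ge1$, and let $\phi$ be a pricing function that equals $\pl$ on $[0,\omega]$, where $\omega\le\rho$. Suppose that on every instance in some class, $Y\le1$ almost surely and
\begin{equation}\label{eq:suff}
\int_0^y\phi(t)\,dt-\E f(Y)\ \ge\ \frac{h(\phi(y))}{\alpha}\qquad\text{whenever }y\ge\omega .
\end{equation}
Then $\RM_\phi$ is $\alpha$-competitive on that class.
\end{theorem}

\begin{proof}
If $y<\omega$, all agents are served. This is optimal because $c\le\pl$ on $[0,\rho)$. Otherwise, Lemma~\ref{lem:round}(b) gives $\E[\ALG]\ge U+h(\phi(y))/\alpha\ge\OPT/\alpha$.
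\end{proof}

\subsection{Necessary Conditions}

Let $\psi:[\pl,\pu]\to[\omega_*,b_*]$ be the inverse of the increasing part of $\phi_*$. Let $P$ be the random variable on $[\pl,\pu]$ with tail
\[
\Pr[P\ge p]=T(p):=\exp\Big(-\int_{\pl}^{p}\frac{dt}{t-c(\psi(t))}\Big).
\]
Define
\[
\mu=\E\,h(P),\qquad H(p,y)=T(p)\big(p-c(y)\big),\qquad M(y)=\max\Big\{0,\max_{p\in[\pl,\pu]}H(p,y)\Big\}.
\]
If densities rise until they reach $P$, then $H(p,y)$ is the expected gain from reserving position $y$ of the resource for density $p$. For almost every $p$,
\begin{equation}\label{eq:dH}
\partial_pH(p,y)=T(p)\,\frac{c(y)-c(\psi(p))}{p-c(\psi(p))}.
\end{equation}

\begin{lemma}\label{lem:cert}
We have $M(y)=H(\phi_*(y),y)$ for $y<b_*$, and $M(y)=0$ for $b_*\le y<1$. Moreover,
\begin{equation}\label{eq:ident}
\int_0^{b_\alpha}H(\phi_\alpha(y),y)\,dy=\frac{\mu}{\alpha}\quad(\alpha\ge\alpha_*),\qquad\text{and so}\qquad\int_0^1M(y)\,dy=\frac{\mu}{\alpha_*}.
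\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:lemmas}. A \emph{staircase with step $\Delta$} has one stage for each density $p_j=\pl+j\Delta\le\pu$, $j=0,1,\dots$, in increasing order. Stage $j$ is a fixed finite list of requests of density $p_j$, and it arrives if and only if $p_j\le P$.

\begin{theorem}\label{thm:nec}
Run a deterministic algorithm on all stages of a staircase. Lay the accepted requests consecutively on an interval $[0,L)$ in order of arrival, and let $\theta(y)$ be the density at position $y$. Then on the randomly stopped staircase,
\begin{equation}\label{eq:nec}
\E[\ALG]=\int_0^LH(\theta(y),y)\,dy\le\int_0^LM(y)\,dy\le\frac{\mu}{\alpha_*}.
\end{equation}
Consequently, $\alpha_\delta\ge\alpha_*$ for every setup and every $\delta$.
\end{theorem}

\begin{proof}
The stopped instance is a prefix of the full one. So position $y<L$ is used if and only if $P\ge\theta(y)$, and it then contributes $\theta(y)-c(y)$. This gives \eqref{eq:nec}. A bound that holds for all deterministic algorithms also holds for randomized ones, by averaging (Yao's principle). Now let every stage consist of $k$ requests of size $1/k$. As $k\to\infty$ and $\Delta\to0$, the last stage alone gives $\E[\OPT]\ge\mu-o(1)$.
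\end{proof}

\subsection{Optimal Designs for Smooth Setups}

Let $m(t)=\max\{c(y')-c(y):0\le y'-y\le t\}$ be the modulus of continuity of the marginal cost.

\begin{theorem}\label{thm:main}
For every smooth setup, as $\delta\to0$,
\[
\alpha_\delta=\alpha_*+\kappa\,\delta+O\big(\delta\,m(\delta)\big),\qquad\text{where}\qquad
\kappa=\frac{\alpha_*^2\,T(\pu)\,\max\{\pu-\cu,0\}}{\mu}.
\]
The implied constant depends only on the setup. The upper bound is attained by the IC mechanism $\RM_{\phi_\alpha}$ for a suitable $\alpha$.
\end{theorem}

The error is always $o(\delta)$, and it is $O(\delta^2)$ if $f'$ is Lipschitz. Thus, to first order, indivisibility costs nothing when $\pu\le\cu$. When $\pu>\cu$, it costs as much as taking $\delta$ of capacity away from the online supplier alone. The proof is in Section~\ref{sec:proof}.

\subsection{Designs for Requests of Any Size}

For large requests a second quantity matters. Put
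\[
q=\begin{cases}\min\{\pu,\max\{\pl,c(3\delta)\}\}&\text{if }3\delta<1,\\ \pu&\text{otherwise,}\end{cases}
\qquad w=F(\max\{\delta,\rho\}).
\]
By concavity of $F$, we have $w>0$ if and only if $f(\delta)<\pl\delta$. In that case let $\Lambda_\delta=1+\ln(h(q)/w)$. Note that $\Lambda_\delta=1$ when $3\delta<\rho$.

\begin{theorem}\label{thm:all}
Consider any setup and any $\delta\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\delta<\rho/2$, then $\displaystyle\alpha_*\le\alpha_\delta\le\frac{\alpha_*}{1-2\delta/\rho}$.
\item[(b)] The ratio $\alpha_\delta$ is finite if and only if $f(\delta)<\pl\delta$. In that case,
\[
\tfrac16(\alpha_*+\Lambda_\delta)\le\alpha_\delta\le3(\alpha_*+\Lambda_\delta).
\]
\end{enumerate}
Both upper bounds are attained by IC mechanisms.
\end{theorem}

Randomization is essential here. For $f=0$ and a fixed size $1/k$, the best deterministic ratio grows as a power of $\pu/\pl$~\cite[Lemma~1]{Sun24}, while $\alpha_*$ is logarithmic. The constants in (b) improve when all marginal costs are at most $\pl$, which includes zero and linear costs.

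\begin{corollary}\label{cor}
If $\cu\le\pl$ and sizes are unrestricted, then
\[
2+\ln\frac{\pu-f(1)}{\pl-f(1)}\ \le\ \alpha_1\ \le\ 2+2\ln\frac{\pu-f(1)}{\pl-f(1)}.
\]
\end{corollary}

For $f=0$ and $\pl=\pu$, this is the ratio $2$ of~\cite{BKKR,HKM}. Theorem~\ref{thm:all} and Corollary~\ref{cor} are proved in Appendix~\ref{app:all}.

\subsection{Optimal Designs for Requests of Equal Size}

Let $f_k$ be the piecewise linear interpolation of $f$ at the multiples of $1/k$.

\begin{theorem}\label{thm:equal}
Suppose that all requests have size $1/k$ and that $f(1/k)<\pl/k$. Let $\phi_*$ be the pricing function of the setup $\cS_k=(f_k,\pl,\pu)$. Draw $\sigma$ uniformly from $(0,1)$, and post the price
\[
\frac1k\,\phi_*\Big(\frac{i-1+\sigma}{k}\Big)
\]
for the $i$-th sale. This mechanism is $\alpha_*(\cS_k)$-competitive, and no randomized algorithm has a smaller ratio.
\end{theorem}

The lower bound is that of Jazi et al.~\cite{Jazi}, written in our notation. The new part is that it is attained for every $k$. Appendix~\ref{app:equal} proves both directions.

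\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview of the Three Cases}

In a smooth setup, $c$ is continuous and strictly increasing. We have $m(Kt)\le(K+1)m(t)$ for $K>0$, and hence $t=O(m(t))$ for $t\le1$. Write $\varepsilon=\delta m(\delta)$, so that $\delta^2=O(\varepsilon)$. Throughout, $\delta$ is sufficiently small. All the upper bounds use the following lemma.

\begin{lemma}\label{lem:room}
If $\alpha_*\le\alpha\le\alpha_*+1$ and $b_\alpha\le1-\delta$, then $\RM_{\phi_\alpha}$ is $(\alpha+O(\varepsilon))$-competitive.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}(a), $Y\le1$ and $f(Y)\le f(y)+c(y)(Y-y)+\varepsilon$. Thus $\E f(Y)\le f(y)+\varepsilon$. For $y\ge\omega_\alpha$, the left side of \eqref{eq:suff} is therefore at least
\[
G_\alpha(y)-\varepsilon\ge h(\phi_\alpha(y))\Big(\frac1\alpha-\frac{\varepsilon}{h(\pl)}\Big).
\]
Now apply Theorem~\ref{thm:suff}.
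\end{proof}

For the lower bounds, put $k=\lfloor1/\delta\rfloor+1$ and $s=1/k$, so that $\delta-\delta^2\le s<\delta$. We distinguish \textbf{Case-1}: $\pu\le\cu$; \textbf{Case-2}: $\pu>\cu$ and $\pl<\pu$; and \textbf{Case-3}: $\pl=\pu>\cu$.

\subsection{Proof in Case-1}

Here $\kappa=0$, so the lower bound is Theorem~\ref{thm:nec}. Lemma~\ref{lem:curve} gives $c(b_*)\ge\pu$, whence
\[
G_*(b_*)-G_*(b_*-\delta)\le\int_{b_*-\delta}^{b_*}\big(\pu-c(y)\big)\,dy\le\varepsilon.
\]
Take $\alpha=h(\pu)/G_*(b_*-\delta)=\alpha_*+O(\varepsilon)$. Since $G_\alpha\ge G_*$, we get $b_\alpha\le b_*-\delta$, and Lemma~\ref{lem:room} applies.

\subsection{Proof in Case-2}

By Lemma~\ref{lem:curve}, $b_*=1$, and the continuous function $G_*'=\phi_*-c$ is positive on all of $[0,1]$. It is therefore bounded away from zero. Hence $T$ is positive and continuously differentiable on $[\pl,\pu]$, and $\psi$ is Lipschitz by \eqref{eq:tight}. The function $M$ is positive and satisfies $|M(y)-M(y')|\le|c(y)-c(y')|$. Consequently,
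\begin{equation}\label{eq:end}
M(1)=T(\pu)(\pu-\cu)=\frac{\kappa\mu}{\alpha_*^2},\qquad\int_{1-\delta}^1M(y)\,dy=\delta M(1)+O(\varepsilon).
\end{equation}

(\textbf{Upper Bound}) Let $\alpha=\alpha_*+t$ with $0<t\le1$, so that $|\phi_\alpha-\phi_*|=O(t)$. We estimate the gap $H(\phi_*(y),y)-H(\phi_\alpha(y),y)$ on three ranges of $y\le b_\alpha$.
\begin{itemize}
\item For $y\le\omega_\alpha$, both prices equal $\pl$, and the gap is zero.
\item For $\omega_\alpha\le y\le\omega_*$, the gap is $O(t)$. This range has length $O(t)$, because $F(\omega_*)-F(\omega_\alpha)=h(\pl)(1/\alpha_*-1/\alpha)$ and $F'=G_*'$ on it.
\item For $y\ge\omega_*$, every $p$ between the two prices has $|\psi(p)-y|=O(t)$. By \eqref{eq:dH}, the gap is $O(t\,m(t))$.
\end{itemize}
Subtracting the two identities in \eqref{eq:ident} now gives
\[
\int_{b_\alpha}^1M(y)\,dy=\frac{\mu}{\alpha_*}-\frac{\mu}{\alpha}+O(t\,m(t))=\frac{\mu t}{\alpha_*^2}+O(t\,m(t)).
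\]
Take $t=\kappa\delta+K\varepsilon$ for a constant $K$. For small $\delta$ we have $t\le2\kappa\delta$, so the error is $O(\varepsilon)$ with a constant independent of $K$. If $K$ is large enough, \eqref{eq:end} yields $\int_{b_\alpha}^1M\ge\int_{1-\delta}^1M$. Thus $b_\alpha\le1-\delta$, and Lemma~\ref{lem:room} applies.

(\textbf{Lower Bound}) Let $s'=\min\{\delta,s+s^3\}>s$, and let $K'$ be a large constant. Use the staircase with step $\delta^2$ and $k$ requests per stage. Requests of density below $\pl+K'\delta$ have size $s'$, and all others have size $s$.

We first bound the optimum. Let $p>P-\delta^2$ be the density of the last stage that arrives. If that stage has size $s$, then $\OPT\ge h(p)-\varepsilon$. Indeed, either $z(p)=1=ks$, or $c(z(p))=p$ and rounding $z(p)$ down to a multiple of $s$ loses at most $\varepsilon$. If the stage has size $s'$, rounding down gives $\OPT\ge h(p)-O(\delta)$. This second event has probability $O(\delta)$, since $T$ is Lipschitz and $T(\pl)=1$. Hence
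\[
\E[\OPT]\ge\mu-O(\varepsilon).
\]

Now fix a deterministic algorithm, with $L$ and $\theta$ as in Theorem~\ref{thm:nec}. Suppose that it accepts a request of size $s'$. Then it can accept at most $k-1$ requests in total, so $L\le(k-1)s'\le1-\delta+2\delta^2$. By \eqref{eq:nec} and \eqref{eq:end},
\begin{equation}\label{eq:algbound}
\E[\ALG]\le\frac{\mu}{\alpha_*}-\delta M(1)+O(\varepsilon).
\end{equation}

Suppose instead that it accepts no such request, so that $\theta\ge\pl+K'\delta$ on $[0,L)$. Since $c(\omega_*/2)<c(\omega_*)$, formula \eqref{eq:dH} gives a constant $a>0$ with $\partial_pH(p,y)\le-a$ for all $p$ and all $y\le\omega_*/2$. The contribution of such a position $y$ is $H(\theta(y),y)$ if $y<L$, and zero otherwise. In both cases it is at most
\[
H(\pl+K'\delta,y)\le M(y)-aK'\delta.
\]
Every other position contributes at most $M(y)$. So \eqref{eq:algbound} holds again, provided $aK'\omega_*/2\ge M(1)$. By Yao's principle,
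\[
\alpha_\delta\ge\frac{\mu-O(\varepsilon)}{\mu/\alpha_*-\delta M(1)+O(\varepsilon)}=\alpha_*+\kappa\delta-O(\varepsilon).
\]

\subsection{Proof in Case-3}

Here $G_\alpha=F$ is increasing, $\alpha_*=1$, and $\kappa=(\pu-\cu)/F(1)$. The choice $\alpha=F(1)/F(1-\delta)=1+\kappa\delta+O(\varepsilon)$ gives $b_\alpha=1-\delta$, so Lemma~\ref{lem:room} proves the upper bound.

For the lower bound, present one request of size $\eta<s$, followed by $k$ requests of size $s$. An $\alpha$-competitive algorithm accepts the first with probability at least $1/\alpha$, since the instance might end there. If it does, its final load is at most $1-s+\eta$. Therefore
\[
\frac{F(1)}{\alpha}\le F(1)-\frac{F(1)-F(1-s+\eta)}{\alpha}.
\]
Letting $\eta\to0$ gives $\alpha\ge1+\kappa s\ge1+\kappa\delta-O(\varepsilon)$. This completes the proof of Theorem~\ref{thm:main}.\qed

\subsection{An Example: Quadratic Supply Costs}

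Let $f(y)=y^2/2$. By Theorem~\ref{thm:all}, a finite ratio is possible exactly when $\delta<2\pl$. If $\pu\le1$, then $\alpha_\delta=\alpha_*+O(\delta^2)$. If $1\le\pl<\pu$, put $A=\pl-\omega_*-1/\alpha_*$ and $\ell=\alpha_*(1-\omega_*)$. Solving \eqref{eq:tight} gives $\phi_*(y)=y+1/\alpha_*+Ae^{\alpha_*(y-\omega_*)}$ on $[\omega_*,1]$. Then $T(\pu)=e^{-\ell}$, and
\[
\kappa=\frac{\alpha_*^2A+\alpha_*e^{-\ell}}{\pl-\frac12+A\ell+(1-e^{-\ell})/\alpha_*}.
\]
For instance, $\pl=2$ and $\pu\approx4.957$ give $\alpha_*=2$ and $\kappa\approx1.597$.

\section{Conclusion and Future Work}

We have removed the infinitesimal assumption from online allocation with convex supply costs. The optimal ratio is now known exactly for equal sizes. For unequal sizes it is known to first order in smooth setups, and up to an absolute constant in all setups. We do not know its exact value for unequal sizes and fixed $\delta$. The first-order coefficient for linear costs is also open, since our lower bound uses strict convexity. It would also be interesting to match $\RM_\phi$ with a mechanism that observes only purchases.

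\appendix

\section{Proofs of Lemmas~\ref{lem:curve} and~\ref{lem:cert}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:curve}]
Suppose that $\phi_\alpha(y_0)\le c(y_0)$ for some $y_0<b_\alpha$. Since $c$ is non-decreasing, the constant $G_\alpha(y_0)$ is a supersolution of $G'=\pi(\alpha G)-c$ on $[y_0,1]$. Hence $G_\alpha(b_\alpha)\le G_\alpha(y_0)$, which contradicts the definition of $b_\alpha$. So $\phi_\alpha>c$ on $[0,b_\alpha)$, and $G_\alpha$ increases strictly there. The shape of $\phi_\alpha$ and identity \eqref{eq:tight} now follow from the definition of $\pi$. We have $\omega_\alpha>0$ because $h(\pl)>0$, and $\omega_\alpha\le\rho$ because $c<\pl$ on $[0,\omega_\alpha)$.

Next, $\max_y\alpha_*G_*(y)=h(\pu)$. This follows from minimality and continuity if $\alpha_*>1$, and from $G_*\le F_{\pu}$ if $\alpha_*=1$. If $b_*<1$ and $c(b_*)<\pu=\phi_*(b_*)$, then $G_*$ would keep increasing after $b_*$, since $c$ is right-continuous. This is impossible.
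\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
The function $\phi_*-c$ is positive and lower semicontinuous on $[0,b_*)$, so it is bounded away from zero on compact subsets. Thus $T$ is locally Lipschitz on $[\pl,\pu)$. It is continuous at $\pu$ by monotone convergence, possibly with $T(\pu)=0$.

Let $y<b_*$. If $p<\phi_*(y)$, then $\psi(p)<y$ and the derivative \eqref{eq:dH} is non-negative. If $p>\phi_*(y)$, then $\psi(p)>y$ and it is non-positive. So $\phi_*(y)$ maximizes $H(\cdot,y)$, and the maximum is non-negative. If $b_*\le y<1$, then $c(y)\ge\pu$, so $M(y)=0$.

Let $y_P$ be the point of $[\omega_\alpha,b_\alpha]$ at which $\phi_\alpha=P$. By Fubini's theorem and \eqref{eq:tight},
\[
\int_0^{b_\alpha}H(\phi_\alpha(y),y)\,dy=\E\int_0^{b_\alpha}\mathbf 1\{\phi_\alpha(y)\le P\}\,G_\alpha'(y)\,dy=\E\,G_\alpha(y_P)=\frac\mu\alpha.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:all} and Corollary~\ref{cor}}\label{app:all}

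\subsection{Part (a)}

The lower bound is Theorem~\ref{thm:nec}. For the upper bound, let $\gamma=1-2\delta/\rho$ and
\[
\phi(y)=\phi_*\big(\max\{y-\delta,0\}/\gamma\big),\qquad0\le y\le\gamma b_*+\delta.
\]
This function equals $\pl$ up to $\omega=\gamma\omega_*+\delta\le\rho$. Since $2\delta=(1-\gamma)\rho$, Lemma~\ref{lem:round}(a) gives $Y\le\gamma b_*+(1-\gamma)\rho\le1$.

Suppose that $y\ge\omega$, and write $y=\gamma x+\delta$ with $x\in[\omega_*,b_*]$. For every seed, $Y=\gamma x+(1-\gamma)t$ for some $t\in[0,\rho]$. As $F$ is concave and $F(t)\ge0$, we get $F(Y)\ge\gamma F(x)$. Therefore
\[
\int_0^y\phi-\E f(Y)=\int_0^y(\phi-\pl)+\E F(Y)\ge\gamma\int_0^x(\phi_*-\pl)+\gamma F(x)=\gamma G_*(x)=\frac{\gamma}{\alpha_*}h(\phi(y)).
\]
Theorem~\ref{thm:suff} gives the ratio $\alpha_*/\gamma$.\qed

In particular, $\alpha_\delta\to\alpha_*$ as $\delta\to0$. It follows that raising $\pl$ cannot increase $\alpha_*$, since it only removes instances.

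\subsection{Part (b): Lower Bound}

Call $F_d(r)$ the \emph{profit} of a request of size $r$ and density $d$. By convexity of $f$, adding a request to any set raises the welfare by at most its profit.

Suppose that requests with profits $0<w_0<\dots<w_J$ are presented in this order, and that the list is stopped at random so that request $j$ arrives with probability $w_0/w_j$. Each request that a deterministic algorithm accepts from the full list adds at most $w_0$ to its expected welfare. On the other hand,
\begin{equation}\label{eq:log}
\E[\OPT]\ge w_0\Big(1+\sum_{j=1}^J\frac{w_j-w_{j-1}}{w_j}\Big)\longrightarrow w_0\Big(1+\ln\frac{w_J}{w_0}\Big)
\end{equation}
as the profits become dense in $[w_0,w_J]$.

Assume first that $h(q)>3w$. Let $x>0$ be the smallest maximizer of $F_q$. We claim that $x\le3\delta$. This is clear if $3\delta\ge1$. If $3\delta<1$, then $c(3\delta)\ge\pl$, for otherwise $q=\pl$ and $w=h(q)$. Hence $q\le c(3\delta)$, which proves the claim.

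Move the pair $(r,d)$ along the segment from $(\delta,\pl)$ to $(x/3,q)$. The profit varies continuously from $F(\delta)\le w$ to $F_q(x/3)\ge h(q)/3$. So we can form the list above from such requests, with $w_J=h(q)/3$ and any positive $w_0\in[w,w_J)$. All sizes are at least $x/3$, all densities are at most $q$, and $c\ge q$ on $[x,1)$. Thus only the first three accepted requests can raise the welfare, and $\E[\ALG]\le3w_0$. By \eqref{eq:log},
\[
3\alpha_\delta\ge1+\ln\frac{h(q)}{3w_0}.
\]
If $w\le0$, letting $w_0\to0$ gives $\alpha_\delta=\infty$. If $w>0$, taking $w_0=w$ gives $\Lambda_\delta\le3\alpha_\delta+\ln3$. This last inequality is trivial when $h(q)\le3w$. Together with $1\le\alpha_*\le\alpha_\delta$, it gives $\alpha_*+\Lambda_\delta\le(4+\ln3)\alpha_\delta\le6\alpha_\delta$.\qed

\subsection{Part (b): Upper Bound}

Let $w>0$. Call a request \emph{high} if $d>q$, \emph{regular} if $d\le q$ and $r\le z(d)$, and \emph{oversized} if $d\le q$ and $r>z(d)$. Since $f$ is superadditive, the optima of the three classes satisfy
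\[
\OPT\le\OPT_{\rm high}+\OPT_{\rm reg}+\OPT_{\rm over}.
\]
We describe four IC mechanisms, each run on the whole instance, and use their names for their welfare. The logarithmic price distributions come from~\cite{ZCL,Sun24}. Pairing a greedy rule with one that takes its overflow comes from~\cite{BKKR,HKM}.

(\textbf{High Requests}) If $q=\pu$, there are none, and $\mathsf{High}$ sells nothing. Otherwise $q\ge c(3\delta)$, so $z(q)\ge3\delta$. Let $\mathsf{High}$ be the mechanism of part (a) for the setup $(f,q,\pu)$. A request of density below $q$ is refused by every seed and leaves the state unchanged. Since $\alpha_*(f,q,\pu)\le\alpha_*$, we obtain
\[
3\alpha_*\,\E[\mathsf{High}]\ge\OPT_{\rm high}.
\]

(\textbf{Oversized Requests}) In a set of oversized requests, place one of largest density $d$ first. The marginal cost after it exceeds $d$, so the others only lower the welfare. Hence, if the class is non-empty, $\OPT_{\rm over}$ is the profit of a single request. This profit lies in $[w,h(q)]$, because $\rho<r\le\delta$ implies $F_d(r)\ge F(r)\ge F(\delta)=w$.

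Draw $W\in[w,h(q)]$ with $\Pr[W\le t]=(1+\ln(t/w))/\Lambda_\delta$. The mechanism $\mathsf{Single}$ quotes $f(r)+W$ until it has made one sale. Its welfare is non-negative, and it is at least $W$ if some request has profit at least $W$. Since $\E[W\mathbf 1\{W\le t\}]=t/\Lambda_\delta$ for $t\in[w,h(q)]$,
\[
\Lambda_\delta\,\E[\mathsf{Single}]\ge\OPT_{\rm over}.
\]

(\textbf{Regular Requests}) Let $\beta=1+\ln(h(q)/h(\pl))\le\Lambda_\delta$. Draw a price $p\in[\pl,q]$ with distribution function $(1+\ln(h(p)/h(\pl)))/\beta$. It has an atom $1/\beta$ at $\pl$, and density $z(p)/(\beta h(p))$ above $\pl$.

The mechanism $\mathsf{Fill}$ quotes $pr$ if its load would stay at most $z(p)$, and $+\infty$ otherwise. The mechanism $\mathsf{Catch}$ simulates $\mathsf{Fill}$ on the earlier reports. Until it has made one sale, it quotes $f(r)+h(p)-F_p(y)$, where $y$ is the simulated load. Both have non-negative welfare. Let $R(p)$ be the total size of the regular requests of density at least $p$. We claim that
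\begin{equation}\label{eq:pair}
\mathsf{Fill}+\mathsf{Catch}\ \ge\ F_p\big(\min\{R(p),z(p)\}\big)\ \ge\ \frac{h(p)}{z(p)}\min\{R(p),z(p)\}.
\end{equation}
The second inequality is concavity. For the first, note that $F_p$ is non-decreasing on $[0,z(p)]$, so $\mathsf{Fill}\ge F_p(y)$ for every $y$ up to its final load. If $\mathsf{Catch}$ makes a sale, the sum is therefore at least $h(p)$.

Suppose that $\mathsf{Catch}$ makes no sale. If $\mathsf{Fill}$, at load $y$, refused a regular request of density $d\ge p$, then $z(p)-y<r\le z(d)$. Its profit would satisfy
\[
F_d(r)\ge F_d(z(p)-y)\ge F_p(z(p)-y)\ge h(p)-F_p(y),
\]
where the last step is subadditivity of $F_p$. Then $\mathsf{Catch}$ would have sold to it. So $\mathsf{Fill}$ serves all these requests, and its load is at least $R(p)$. This proves \eqref{eq:pair}.

Taking expectations in \eqref{eq:pair} gives
\begin{equation}\label{eq:layer}
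\beta\,\E[\mathsf{Fill}+\mathsf{Catch}]\ge F\big(\min\{R(\pl),\rho\}\big)+\int_{\pl}^q\min\{R(p),z(p)\}\,dp.
\end{equation}
Lay an optimal set of regular requests on $[0,L)$, where $L\le R(\pl)$, and let $\theta(y)$ be the density at position $y$. Then
\[
\theta(y)-c(y)\le\max\{\pl-c(y),0\}+\int_{\pl}^q\mathbf 1\{c(y)\le p\le\theta(y)\}\,dp.
\]
Integrating over $y<L$ shows that $\OPT_{\rm reg}$ is at most the right side of \eqref{eq:layer}.

(\textbf{Combination}) Choose one of $\mathsf{High}$, $\mathsf{Single}$, $\mathsf{Fill}$, $\mathsf{Catch}$ in advance, with probabilities proportional to $3\alpha_*,\Lambda_\delta,\Lambda_\delta,\Lambda_\delta$. The resulting mechanism is IC, and its expected welfare is at least $\OPT/(3\alpha_*+3\Lambda_\delta)$.\qed

\subsection{Proof of Corollary~\ref{cor}}

Here $q=\pu$, and $z(p)=1$ and $h(p)=p-f(1)$ for all $p\ge\pl$. Every request is regular. By \eqref{eq:layer}, a fair coin between $\mathsf{Fill}$ and $\mathsf{Catch}$ is $2\beta$-competitive, which is the upper bound.

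For the lower bound, present a request of tiny size $\eta$ and density $\pl$. An $\alpha$-competitive algorithm accepts it with probability at least $1/\alpha$. Follow it with the randomly stopped list of \eqref{eq:log}, made of requests of size $1$, with $w_0=h(\pl)$ and $w_J=h(\pu)$. The algorithm can accept one of these only if it refused the first request. So $\E[\ALG]\le\eta\pl+(1-1/\alpha)w_0$. In the limit, $1-1/\alpha\ge\beta/\alpha$, that is, $\alpha\ge1+\beta$.\qed

\section{Proof of Theorem~\ref{thm:equal}}\label{app:equal}

All loads are multiples of $1/k$, where $f$ and $f_k$ agree. We may therefore work in the setup $\cS_k$ throughout.

(\textbf{Upper Bound}) Run $\RM_{\phi_*}$. We show by induction that, for all but finitely many seeds,
\begin{equation}\label{eq:grid}
kY_n(\sigma)=\#\{i\ge1:(i-1+\sigma)/k\le y_n\}.
\end{equation}
This holds for $n=0$. Assume it for $n-1$, and write $ky_{n-1}=j+a$ with $j$ an integer and $0\le a<1$. Seeds $\sigma>a$ have load $j/k$ and rank $\sigma-a$. Seeds $\sigma<a$ have load $(j+1)/k$ and rank $1-a+\sigma$. In both cases,
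\[
y_{n-1}+\frac{u_n(\sigma)}{k}=Y_{n-1}(\sigma)+\frac{\sigma}{k}.
\]
This is the first point of the form $(i-1+\sigma)/k$ beyond $y_{n-1}$. Apart from a boundary seed, the agent is served exactly when this point is at most $y_n$. Since $y_n\le y_{n-1}+1/k$, this proves \eqref{eq:grid}. The same display shows that $\RM_{\phi_*}$ almost surely quotes the prices stated in the theorem.

By \eqref{eq:grid}, $Y$ almost surely takes one of the values $\lfloor ky\rfloor/k$ and $\lceil ky\rceil/k$. Hence $Y\le1$. As $f_k$ is linear between these values, $\E f_k(Y)=f_k(y)$. By \eqref{eq:tight}, condition \eqref{eq:suff} holds with equality for $\omega=\omega_*$ and $\alpha=\alpha_*(\cS_k)$. Theorem~\ref{thm:suff} gives the claimed ratio.

(\textbf{Lower Bound}) Use a staircase with step $\Delta$ and $k$ requests of size $1/k$ per stage. For every $p$, the function $py-f_k(y)$ attains its maximum at a multiple of $1/k$. So $\E[\OPT]\ge\mu-\Delta$, while \eqref{eq:nec} gives $\E[\ALG]\le\mu/\alpha_*(\cS_k)$. Letting $\Delta\to0$ completes the proof.\qed

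\end{document}
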